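# The sharp range of the fractional Michael–Simon inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cabré, Cozzi and Csató proved a fractional Michael–Simon inequality on convex hypersurfaces of $\mathbb R^{n+1}$ and asked whether convexity can be dropped. We prove that, for every $1\le p<n/s$, the inequality of order $s$ holds on all smooth boundaries if and only if $s\ge n/(n+1)$. We also treat the version in which the seminorm and the curvature have different orders.

## 1. Introduction

Let $n\ge1$, $d=n+1$ and $\alpha\in(0,1)$. A *smooth set* is a nonempty bounded open set $E\subset\mathbb R^d$ with $C^\infty$ boundary $\Sigma$. Write $\mu=\mathcal H^n|_\Sigma$. The fractional perimeter and the fractional mean curvature are
$$P_\alpha(E)=\int_E\int_{E^c}\frac{dx\,dy}{|x-y|^{d+\alpha}},\qquad H(x)=\mathrm{p.v.}\int\frac{\chi_{E^c}(y)-\chi_E(y)}{|x-y|^{d+\alpha}}\,dy .$$
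For $s\in(0,1)$ and $p\ge1$ with $q:=sp<n$, put $p^*=np/(n-q)$ and
$$\mathcal D(u)=\iint\frac{|u(x)-u(y)|^p}{|x-y|^{n+q}}\,d\mu\,d\mu+\int|H|^{q/\alpha}|u|^p\,d\mu .$$
The *fractional Michael–Simon inequality* is the assertion
$$\|u\|_{L^{p^*}(\mu)}^p\le C(n,\alpha,s,p)\,\mathcal D(u)\quad\text{for all smooth sets and all Lipschitz }u:\Sigma\to\mathbb R.\tag{MS}$$
Its standard form has $\alpha=s$, with curvature term $\int|Hu|^p\,d\mu$.

**Previous results.**

- Cabré, Cozzi and Csató [CCC] proved the inequality for convex sets, for all $\alpha,s,p$. They left the non-convex case open, even for $u\equiv1$.
- Cabré and Cozzi [CC] proved it on minimizers of $P_\alpha$. Thompson [T] proved it whenever $H\equiv0$.
- Blatt, Giacomin, Scheuer and Schikorra [BGSS] obtained lower Ahlfors regularity and a weaker inequality for convex sets with a bound on $\|H\|_{L^P}$, $P>n/\alpha$.
- Julin and Palatucci [JP] recently disproved (MS) for $\alpha=s$ and $sp<n/(n+1)$.

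To my knowledge, (MS) was not known to hold for any choice of parameters.

**Theorem 1.1.** *Let $\alpha,s\in(0,1)$, $p\ge1$ and $sp<n$.*

*(a) If $\alpha\ge n/(n+1)$, and either $sp>\alpha$ or $(s,p)=(\alpha,1)$, then (MS) holds.*

*(b) If $\alpha<n/(n+1)$, or if $sp<\alpha$, then (MS) fails, already for $u\equiv1$.*

*In particular, for $\alpha=s$ and every $1\le p<n/s$, (MS) holds if and only if $s\ge n/(n+1)$.*

Thus the standard form is settled for all parameters, including the endpoint. For example, $\mu(\Sigma)^{1-\alpha/n}\le C\int|H|\,d\mu$ holds for all smooth sets exactly when $\alpha\ge n/(n+1)$. In the three-parameter family, the only case not decided here is $sp=\alpha\ge n/(n+1)$ with $p>1$.

We also remove convexity from the Ahlfors regularity theorem of [BGSS] in this range of $\alpha$.

**Corollary 1.2.** *Let $\alpha\ge n/(n+1)$ and $P>n/\alpha$. There is $c=c(n,\alpha)>0$ such that every smooth set satisfies $\mu(B(x,r))\ge cr^n$ whenever $x\in\Sigma$ and $r^{\alpha P-n}\int|H|^P d\mu\le c$.*

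**Method.** Parts of our argument parallel the stopping-distance scheme of Kolasiński's work on integral Menger curvature [K, §2], which goes back to Strzelecki and von der Mosel [SvdM]. One enlarges a ball around each point until a stopping condition occurs. Points in general position cost energy, so the energy controls flatness. A uniform density bound then follows by examining a point whose stopping distance is almost minimal. Section 5 has analogues of the first two ideas, and Section 6 uses the third.

Unlike Menger curvature, $H$ is an integral with cancellations. The role of the positive energy is therefore played by the defect in the monotonicity formula of [CRS, MSW]. That such a defect controls flatness is an idea of Naber and Valtorta [NV]. It was applied to stationary nonlocal minimal surfaces of bounded energy in [WWW].

We turn flatness into an area bound by a heat-flow entropy argument. Entropy is used in a related way for anisotropic varifolds in [DGPR]. Regions of large energy are controlled by Serre's determinant inequality, whose exponent $d/n$ produces the threshold $n/(n+1)$.

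**Quoted results.** Besides textbook facts, we use the following.

**(T1)** [FFMMM, Theorem 6.1] If a smooth set is deformed with smooth velocity field $\Xi$, the first variation of $P_\alpha$ is $\int H\,\Xi\cdot\nu\,d\mu$, where $\nu$ is the outer normal.

**(T2)** [CS] On $\mathbb H=\mathbb R^d\times(0,\infty)$ let $U(\cdot,z)=\mathcal P(\cdot,z)*\chi_E$, where $\mathcal P(x,z)=cz^\alpha(|x|^2+z^2)^{-(d+\alpha)/2}$ has integral one in $x$. Then $U$ minimizes $\int z^{1-\alpha}|\nabla U|^2$ among functions with trace $\chi_E$. The minimum is a fixed multiple of $P_\alpha(E)$.

**(T3)** [S] If $T$ is a compactly supported Lipschitz field of positive semidefinite symmetric matrices on $\mathbb R^d$, then $\int(\det T)^{1/n}\le C_d\|\operatorname{div}T\|_{L^1}^{d/n}$.

**Notation.** Points of $\mathbb H$ are written $X=(x,z)$, and $x\in\mathbb R^d$ is identified with $(x,0)$. Open balls of $\mathbb R^d$ are $B(x,r)$, and half-balls of $\mathbb H$ are $\mathbf B(x,r)$. The $\mu$-average of $v$ on $B$ is $\langle v\rangle_B$. Implicit constants depend only on $n,\alpha,s,p$ unless indicated.

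## 2. Reduction to an area bound

Theorem 1.1(a) will follow from this estimate.

**Proposition 2.1.** *Let $\alpha\ge n/d$ and let $E$ be a smooth set. There is a symmetric kernel $K\ge0$ on $\Sigma\times\Sigma$ with*
$$K(y,y')\lesssim|y-y'|^{-n-\alpha},\qquad \int\min\Big(1,\frac{|y-y'|}{r}\Big)K(y,y')\,d\mu(y')\lesssim r^{-\alpha}\quad(r>0),\tag{2.1}$$
*such that every Lipschitz $v:\Sigma\to[0,1]$ satisfies*
$$\mu(\{v=1\})^{1-\alpha/n}\lesssim[v]_K+\int|H|v\,d\mu,\qquad [v]_K:=\iint|v(y)-v(y')|K\,d\mu\,d\mu .\tag{2.2}$$

A *test field* is a bounded Lipschitz map $\Xi:\overline{\mathbb H}\to\mathbb R^{d+1}$ whose vertical component $\Xi_z$ vanishes at $z=0$. Let $\mathcal M$ be an integrable field of positive semidefinite symmetric $(d+1)\times(d+1)$ matrices on $\mathbb H$. Put $e=\operatorname{tr}\mathcal M$ and
$$\delta\mathcal M(\Xi)=\int_{\mathbb H}e\Big(\operatorname{div}\Xi+(1-\alpha)\frac{\Xi_z}{z}\Big)-2\mathcal M:\nabla\Xi,$$
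$$\Theta(x,r)=r^{\alpha-d}\int_{\mathbf B(x,r)}\Big(1-\frac{|X-x|^2}{r^2}\Big)e\,dX .$$
If $g$ is a finite positive measure on $\mathbb R^d$, with mass $\|g\|$, we call $(\mathcal M,g)$ *admissible* when
$$e\le z^{-1-\alpha}\quad\text{and}\quad|\delta\mathcal M(\Xi)|\le\int\sup_z|\Xi(x,z)|\,dg(x)\ \text{ for all test fields}.$$

**Proposition 2.2.** *Let $\alpha\ge n/d$ and let $(\mathcal M,g)$ be admissible. Let $F$ be a Borel subset of a compact smooth hypersurface of $\mathbb R^d$. Suppose $\liminf_{r\to0}\Theta(x,r)\ge\theta_0>0$ for all $x\in F$. Then*
$$\mathcal H^n(F)^{1-\alpha/n}\le C(n,\alpha,\theta_0)\|g\|.$$

This is proved in Sections 3–5. We first deduce Proposition 2.1 from it. Define
$$V(x,z)=\sup_{r\ge z}r^{-\alpha}\min\big(1,r^{-n}\mu(B(x,r))\big)\le z^{-\alpha}.$$

**Lemma 2.3.** $|\nabla U|\lesssim z^{\alpha-1}V$.

*Proof.* Let $r_j=2^jz$, and let $o_j$ be the Lebesgue mean oscillation of $\chi_E$ on $B(x,r_j)$. The relative isoperimetric inequality gives $o_j\lesssim\min(1,Vr_j^\alpha)^{d/n}$.

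We have $|\nabla\mathcal P(X)|\lesssim z^{\alpha-1}|X|^{-d-\alpha}$ and $\int\nabla\mathcal P\,dx=0$. Subtracting from $\chi_E$ its mean on $B(x,z)$ therefore gives
$$z^{1-\alpha}|\nabla U|\lesssim\sum_{j\ge0}r_j^{-\alpha}\sum_{i\le j}o_i\lesssim\sum_ir_i^{-\alpha}\min(1,Vr_i^\alpha)^{d/n}\lesssim V .$$
The last sum is geometric on both sides of $r_i=V^{-1/\alpha}$. ∎

**Lemma 2.4.** *Let $\alpha\ge1/2$. There is a symmetric kernel $K\ge0$ satisfying (2.1) such that every Lipschitz $v:\Sigma\to[0,1]$ has a Lipschitz extension $\eta:\overline{\mathbb H}\to[0,1]$ with*
$$\int_{\mathbb H}z^{\alpha-1}V^2|\nabla\eta|\lesssim[v]_K .$$

*Proof.* In this proof, balls are closed balls of $\mathbb R^{d+1}$.

*Step 1: a family of balls.* For $k\in\mathbb Z$ put $t_k=2^{-k/\alpha}$. For $y\in\Sigma$, let $r_k(y)$ be the largest $r\le t_k$ such that the ball with centre $y$ and radius $r$ has $\mu$-measure at least $2^kr^{n+\alpha}$. With constants depending on $\Sigma$, this radius is comparable to $\bar r_k=\min(2^{-k/\alpha},2^{-k/(n+\alpha)})$.

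By Vitali's lemma there is a finite disjoint subfamily $\mathcal B_k$ of these balls such that each of the original balls lies in some $5B$ with $B\in\mathcal B_k$. We write $k,r$ for the level and radius of a selected ball $B$, and $k',r'$ for those of $B'$. We need two properties.

**(i)** For each $t>0$, a point lies in $O(1)$ selected balls, over all levels, with radius in $[t,2t]$.

Indeed, if $B,B'$ are two such balls, then $B'\subset5B$. If $5r>t_k$, then $2^{k'}\le r'^{-\alpha}\lesssim2^k$. Otherwise, maximality of $r$ gives $2^{k'}r'^{\,n+\alpha}\le\mu(5B)<2^k(5r)^{n+\alpha}$. By symmetry $|k-k'|\lesssim1$. Balls of one level are disjoint, so (i) follows.

**(ii)** The members of $\mathcal B_k$ inside a ball of radius $t$ satisfy $\sum r^{n+\alpha}\lesssim t^{n+\alpha}\max(1,t/t_k)^{1-\alpha}$.

If $t\le t_k/3$, all these balls lie within distance $2t$ of one of their centres. Maximality at that centre gives $\sum2^kr^{n+\alpha}\le2^k(2t)^{n+\alpha}$.

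If $t>t_k/3$, recall that the centres lie in $\mathbb R^d$. There are $O((t/t_k)^d)$ members with $r>t_k/6$. Each of the others lies in one of $O((t/t_k)^d)$ balls of radius $t_k/3$, to which the first case applies.

*Step 2: the extension.* Let $\phi_B$ be a $1/r$-Lipschitz cutoff that equals $1$ on $5B$ and vanishes outside $6B$. On $\mathbb H$ set
$$D=\sum_B2^{4k}\phi_B,\qquad\eta=D^{-1}\sum_B2^{4k}\phi_B\langle v\rangle_B .$$
We claim that
$$2^k\lesssim V\ \text{ on }6B,\qquad D\gtrsim V^4 .\tag{2.3}$$
For the first bound, use the radius $8r$ in the definition of $V$.

For the second, choose a radius $t\ge z$ that attains at least half the supremum defining $V(X)$, and choose $y\in\Sigma\cap B(x,t)$. If $2^k\le2^{-n-2}V(X)<2^{k+1}$, then $r_k(y)\ge2t\ge|X-y|$. Hence $D(X)\ge2^{4k}$.

By (2.3),
$$|\nabla\eta|\lesssim V^{-8}\sum_{B,B'}2^{4(k+k')}r^{-1}\,|\langle v\rangle_B-\langle v\rangle_{B'}|\,\chi_{6B\cap6B'} .\tag{2.4}$$

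To check that $\eta$ is a Lipschitz extension of $v$, we allow constants in this paragraph to depend on $\Sigma$ and $v$. At each level the balls $6B$ have bounded overlap. In (2.4) we have $r^{-1}|\langle v\rangle_B-\langle v\rangle_{B'}|\lesssim1+r'/r\lesssim4^{|k-k'|}$. Summing over $2^k,2^{k'}\lesssim V$ shows that $\nabla\eta$ is bounded. Moreover, for $y\in\Sigma$,
$$|\eta(X)-v(y)|\lesssim|X-y|+V^{-4}\sum_{2^k\lesssim V}2^{4k}\bar r_k\lesssim|X-y|+V(X)^{-1/\alpha}.$$
This tends to $0$ as $X\to y$.

*Step 3: the kernel.* Put $w_{BB'}=2^{k+k'-3|k-k'|}\min(r,r')^{n+\alpha}$ if $6B\cap6B'\neq\emptyset$, and $w_{BB'}=0$ otherwise. Define
$$K(y,y')=\sum_{B,B'}w_{BB'}\frac{\chi_B(y)\chi_{B'}(y')}{\mu(B)\mu(B')} .$$
On $6B\cap6B'$ we have $V^{-6}\lesssim2^{-6\max(k,k')}$. The integral of $z^{\alpha-1}$ over this set is $O(\min(r,r')^{d+\alpha})$. So (2.4) gives
$$\int z^{\alpha-1}V^2|\nabla\eta|\lesssim\sum w_{BB'}|\langle v\rangle_B-\langle v\rangle_{B'}|\le[v]_K .$$

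Each nonzero term of $K(y,y')$ is at most $2^{-3|k-k'|}\max(r,r')^{-n-\alpha}$, and it has $|y-y'|\le14\max(r,r')$. Sum first over the smaller ball, of which there is at most one per level. Then sum over the larger ball using (i). This proves the first bound in (2.1).

For the second bound, fix $y$ and $t>0$. It suffices to show that the numbers
$$\frac{w_{BB'}}{\mu(B)}\le2^{k'-3|k-k'|}\Big(\frac{\min(r,r')}r\Big)^{n+\alpha},$$
summed over pairs with $y\in B$ and $t\le\max(r,r')<2t$, total $O(t^{-\alpha})$. Summation over dyadic $t$ then finishes the proof.

- If $r'\ge r$, there are $O(1)$ possible balls $B'$ at each level, and $2^{k'}\le t^{-\alpha}$. Sum over $k$ and then over $k'$.
- If $r'<r$, there are $O(1)$ possible balls $B$ by (i), and $B'\subset13B$. By (ii) and $\alpha\ge1/2$, level $k'$ contributes $O(2^{k'-2|k-k'|})$. The total is $O(2^k)=O(t^{-\alpha})$. ∎

*Proof of Proposition 2.1.* Let $\mathcal M_0=z^{1-\alpha}\nabla U\otimes\nabla U$. Let $\Xi$ be a smooth compactly supported test field with flow $\Phi_t$. By (T2), the energy of $U\circ\Phi_t^{-1}$ is at least $cP_\alpha(\Phi_t(E))$, with equality at $t=0$. The two derivatives at $t=0$ therefore agree. A change of variables and (T1) give
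$$\delta\mathcal M_0(\Xi)=c\int H\,\Xi\cdot\nu\,d\mu .$$
Since $\mathcal M_0\in L^1$, this extends to all test fields by cutoff, reflection and mollification.

Take $\eta$ from Lemma 2.4, and put $\mathcal M=c_0\eta\mathcal M_0$. By Lemma 2.3, $e\le z^{-1-\alpha}$ for a suitable $c_0=c_0(n,\alpha)$. Also
$$|\delta(\eta\mathcal M_0)(\Xi)-\delta\mathcal M_0(\eta\Xi)|\le3\int z^{1-\alpha}|\nabla U|^2|\nabla\eta||\Xi| .$$
Hence $(\mathcal M,g)$ is admissible for some $g$ with $\|g\|\lesssim[v]_K+\int|H|v\,d\mu$.

At a point of $\Sigma$ the blow-ups of $E$ converge to a half-space. Their extensions converge locally smoothly in $\mathbb H$ to the nonconstant extension of that half-space. By Fatou's lemma, $\liminf_{r\to0}\Theta(x,r)\ge\theta_0(n,\alpha)>0$ wherever $v(x)=1$. Now apply Proposition 2.2. ∎

## 3. Consequences of admissibility

In Sections 3–5, $(\mathcal M,g)$ is admissible and $\|g\|\le1$. Let $\mathcal M'$ be the horizontal $d\times d$ block of $\mathcal M$, let $e'=\operatorname{tr}\mathcal M'$, and let $\mathbf e$ be the vertical unit vector. With $Y=X-x$, put
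$$G(x,r)=g(B(x,r)),\qquad\gamma(x,r)=r^{\alpha-n}G(x,r),$$
$$W(x,r)=r^{\alpha-d-2}\int_{\mathbf B(x,r)}\mathcal M(Y,Y),\qquad A(x,r)=\frac1r\int_{\mathbf B(x,r)}e .$$

**Lemma 3.1.** *For all $x\in\mathbb R^d$ and $r>0$,*
$$|r\partial_r\Theta-4W|\le\gamma,\qquad\Theta(x,r)\le\frac{r^{\alpha-n}}{n-\alpha},\tag{3.1}$$
$$\alpha\Theta\le2r^{\alpha-d}\int_{\mathbf B(x,r)}e'+2W+\gamma,\tag{3.2}$$
$$\sum_{j\ge0}A(x,2^{-j}r)\lesssim A(x,2r)+G(x,2r).\tag{3.3}$$

*Proof.* Let $\phi=(1-|Y|^2/r^2)_+$. Direct computation gives
$$\delta\mathcal M(\phi Y)=\int_{\mathbf B(x,r)}(d-\alpha)\phi e+\frac{4\mathcal M(Y,Y)-2|Y|^2e}{r^2}=r^{d-\alpha}(4W-r\partial_r\Theta).$$
This proves the first part of (3.1). The second follows by integration, since $\Theta\to0$ as $r\to\infty$.

Similarly,
$$\delta\mathcal M(\phi z\mathbf e)=\int_{\mathbf B(x,r)}\phi(2e'-\alpha e)+\frac{4\mathcal M(z\mathbf e,Y)-2z^2e}{r^2}.$$
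Since $4\mathcal M(z\mathbf e,Y)\le2z^2e+2\mathcal M(Y,Y)$, we obtain (3.2).

For the field $Y/\max(|Y|,t)$, the integrand of $\delta\mathcal M$ is nonnegative. Where $|Y|>t$ it is at least $(n-\alpha)e/|Y|$. Multiply this field by a cutoff between the radii $r$ and $2r$, and let $t\to0$. We get $\int_{\mathbf B(x,r)}e/|Y|\lesssim A(x,2r)+G(x,2r)$, which implies (3.3). ∎

Put $\epsilon_k=2^{-k}$ and $\sigma=(1-\alpha/n)/2$. For $c>0$, let $\mathcal Z_k(c)$ be the union of the balls $B(x,\epsilon_k)$ with $\gamma(x,\epsilon_k)>c\epsilon_k^\sigma$. By Vitali's lemma its Lebesgue measure satisfies
$$|\mathcal Z_k(c)|\lesssim c^{-1}\epsilon_k^{1+\alpha-\sigma}.\tag{3.4}$$

## 4. The region of large energy

Let $m(x)=\int_0^\infty e(x,z)\,dz$. Let $\varphi_\epsilon(x)=c\epsilon^{-d}\exp(-|x|/\epsilon)$, normalized to have integral one. Note that $|\nabla\varphi_\epsilon|\le\varphi_\epsilon/\epsilon$.

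**Lemma 4.1.** *For every ball $B\subset\mathbb R^d$ of radius $r\ge\epsilon$,*
$$\|m*\varphi_\epsilon\|_{L^{d/n}(B)}\lesssim\int_{2B}\Big(g*\varphi_\epsilon+\frac{m*\varphi_\epsilon+\epsilon^{-\alpha}}r\Big)dx .$$

*Proof.* Let $T=\int_0^\infty(eI-2\mathcal M')\,dz$ and $m'=\int_0^\infty e'\,dz$. Then $|T|\lesssim m$ and $T\ge(m-2m')I$. Horizontal test fields independent of $z$ show that $|\operatorname{div}T|\le g$.

Now use the test field $\varphi_\epsilon(x-x_0)\min(z,h)\mathbf e$. The term containing $\nabla\varphi_\epsilon$ contributes at most $(2h/\epsilon)\,m*\varphi_\epsilon(x_0)$ in absolute value. The remaining integrand is $\varphi_\epsilon(2e'-\alpha e)$ for $z<h$, and is $O(\varphi_\epsilon z^{-1-\alpha})$ for $z>h$. Hence
$$(2m'-\alpha m)*\varphi_\epsilon\le\frac{2h}\epsilon\,m*\varphi_\epsilon+Ch^{-\alpha}+h\,g*\varphi_\epsilon .$$
Choose $h=(1-\alpha)\epsilon/4$. For a suitable constant $C'$,
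$$\widetilde T:=T*\varphi_\epsilon+(C'\epsilon^{-\alpha}+\epsilon\,g*\varphi_\epsilon)I\ \ge\ \tfrac{1-\alpha}2(m*\varphi_\epsilon)I .$$
Also $|\operatorname{div}\widetilde T|\le2g*\varphi_\epsilon$. Apply (T3) to $\widetilde T$ times a cutoff between $B$ and $2B$. ∎

**Proposition 4.2.** *There is $\Lambda=\Lambda(n,\alpha)\ge1$ such that*
$$\sum_{k\ge0}\epsilon_k^{-\alpha d/n}\,\Big|\bigcup\{B(x,\epsilon_k):\Theta(x,\epsilon_k)\ge2\Lambda\}\Big|\lesssim1 .$$

*Proof.* Let $J$ be a large integer and let $\Lambda\ge2^J$. In Steps 1–4, implicit constants do not depend on $J$ or $\Lambda$.

For $k\ge0$ put $\lambda_k=\Lambda\epsilon_k^{-\alpha}$ and $\Lambda_k=\Lambda(2-\epsilon_k^\sigma)$. Call $B(x,r)$ *$k$-heavy* if
$$r\ge\epsilon_k\quad\text{and}\quad\Theta(x,r)\ge\Lambda_k(r/\epsilon_k)^\alpha .$$
Such a ball satisfies $\int_{\mathbf B(x,r)}e\ge\lambda_kr^d$. Let $\Omega_k$ be the union of the $k$-heavy balls, and let $a_k=\lambda_k^{d/n}|\Omega_k|$. It suffices to bound $\sum a_k$. By (3.1), we can fix $\Lambda=\Lambda(n,\alpha,J)$ so that $\Omega_k=\emptyset$ for $k\le J$.

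*Step 1: selected balls.* By (3.1), heavy balls have bounded radii. For each centre of a $k$-heavy ball, take the largest $k$-heavy ball with that centre. From these select a disjoint family $\mathcal F_k$ whose 5-fold dilates cover $\Omega_k$. It is finite because $e\in L^1$, so $a_k<\infty$.

Since $e\le z^{-1-\alpha}$, we always have $\int_{B(x,t)}m\lesssim t^{d-\alpha}(\Theta(x,2t)+1)$. For $B=B(x,r)\in\mathcal F_k$, maximality therefore gives
$$\int_{B(x,t)}m\lesssim\lambda_kt^d\qquad(t\ge r).\tag{4.1}$$
Put $A_B=\lambda_kr^n$ and $L=n(d+2)$. Call $B$ a *source* if
$$\max_{j\ge0}2^{-Lj}G(x,2^jr)>A_B .$$

*Step 2: the sources of all levels satisfy $\sum A_B^{d/n}\lesssim1$.* For a large constant $C_*$, let
$$\mathcal R(y)=\{t\in2^{\mathbb Z}:0<A(y,2t)\le C_*G(y,2t)\},\qquad\Psi(y,t)=A(y,t)\,G(y,2t)^{1/n-1}.$$
For $l\ge0$, consider those $t\in\mathcal R(y)$ with $2^{-l-1}<G(y,2t)\le2^{-l}$. By (3.3), the sum of $A(y,t)$ over these $t$ is $O(2^{-l})$. Thus
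$$\sum_{t\in\mathcal R(y)}\Psi(y,t)\lesssim\sum_{l\ge0}2^{-l/n}\lesssim1 .\tag{4.2}$$

Let $B=B(x,r)$ be a source, and let $j$ attain the maximum in the definition. Put $\tau=G(x,2^jr)$, so that $\tau>2^{Lj}A_B$. Let $t$ be the power of two in $[2^{j+1}r,2^{j+2}r)$. For $y\in B(x,2^jr)$, the choice of $j$, heaviness and (4.1) give respectively
$$\tau\le G(y,2t)\le2^{4L}\tau,\qquad A(y,t)\gtrsim2^{-j}A_B,\qquad A(y,2t)\lesssim2^{jn}A_B\le\tau .$$
So $t\in\mathcal R(y)$ if $C_*$ is large, and
$$\int_{B(x,2^jr)}\Psi(y,t)\,dg(y)\gtrsim2^{-j}A_B\tau^{1/n}\ge2^{j(d+1)}A_B^{d/n}.\tag{4.3}$$

By heaviness and (4.1), intersecting selected balls of comparable radii have levels differing by $O(1)$. Selected balls with radii in a fixed interval $[\rho,2\rho]$ therefore have bounded overlap. Consequently, a triple $(y,t,j)$ arises from only $O(2^{jd})$ sources. Divide (4.3) by $2^{j(d+1)}$, sum over the sources, and use (4.2) and $\|g\|\le1$. This proves Step 2.

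*Step 3: nesting.* There is $c_J>0$ such that
$$\Omega_{k+j}\subset\Omega_k\cup\mathcal Z_k(c_J)\qquad(1\le j\le J).\tag{4.4}$$
Indeed, let $B(x,r)$ be $(k+j)$-heavy. If $r\ge\epsilon_k$, it is also $k$-heavy. Otherwise (3.1) gives $\Theta(x,\epsilon_k)\ge\Lambda_{k+1}-C_J\gamma(x,\epsilon_k)$. Since $\Lambda_{k+1}-\Lambda_k\gtrsim\epsilon_k^\sigma$, the ball $B(x,\epsilon_k)$ is either $k$-heavy or contained in $\mathcal Z_k(c_J)$.

*Step 4: balls that are not sources.* If $B=B(x,r)\in\mathcal F_k$ is not a source, then
$$\sum_{j=1}^J\lambda_{k+j}^{d/n}|\Omega_{k+j}\cap5B|\lesssim A_B^{d/n}.\tag{4.5}$$

To prove this, put $\epsilon=\epsilon_{k+J}$, so that $\epsilon^{-\alpha}\le\lambda_k$. Since $\varphi_\epsilon$ decays exponentially and $B$ is not a source, $\int_{16B}g*\varphi_\epsilon\lesssim A_B$. In the same way (4.1) gives $\int_{16B}m*\varphi_\epsilon\lesssim rA_B$. By Lemma 4.1, the function $f=\chi_{8B}(m*\varphi_\epsilon)$ has $\|f\|_{d/n}\lesssim A_B$.

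Let $B'$ be a $(k+j)$-heavy ball meeting $5B$. If its radius is at least $r$, then (4.1) forces $j\le j_0(n,\alpha)$. These values of $j$ contribute $O(A_B^{d/n})$ to (4.5).

For $j>j_0$, the radius of $B'$ lies in $[\epsilon,r)$. Then $2B'\subset8B$, and the mean of $f$ on $2B'$ is at least $c\lambda_{k+j}$. So the uncentred maximal function of $f$ is at least $c\lambda_{k+j}$ on $\Omega_{k+j}\cap5B$. Since $\lambda_{k+j}$ grows geometrically, the strong $L^{d/n}$ maximal inequality proves (4.5).

*Step 5: absorption.* For a source, (4.5) holds trivially with a constant depending on $J$. Also $\sum_{B\in\mathcal F_k}A_B^{d/n}\lesssim a_k$ by disjointness. Use (4.4), (3.4) and the identity $1+\alpha-\sigma-\alpha d/n=\sigma$. We obtain
$$\sum_{j=1}^Ja_{k+j}\le C_0a_k+C(J)\Big(\epsilon_k^\sigma+\sum_{\text{sources in }\mathcal F_k}A_B^{d/n}\Big),$$
where $C_0$ does not depend on $J$.

Sum over $0\le k\le N$. Since $a_k=0$ for $k\le J$, the left side is at least $J\sum_{k\le N}a_k$. Choose $J\ge C_0+1$, apply Step 2, and let $N\to\infty$. ∎

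## 5. Below the stopping distance

The next lemma bounds area by flatness. The smallest eigenvalue $\lambda_{\min}$ of a covariance matrix plays the role of the minimal height of a simplex in [K].

**Lemma 5.1.** *Let $Q$ be a compact subset of a compact smooth hypersurface of $\mathbb R^d$, with $\operatorname{diam}Q\le1$ and $\mathcal H^n(Q)>0$. Let $\xi$ be uniformly distributed on $Q$, and let $Z$ be an independent standard Gaussian vector. Put $\Gamma_r=r^{-2}\operatorname{Cov}(\xi\mid\xi+rZ)$. Then*
$$\log\mathcal H^n(Q)\le C(n)+2\int_0^{1/4}\mathbb E\,\lambda_{\min}(\Gamma_r)\,\frac{dr}r .$$

*Proof.* Let $f_r$ be the density of $\xi+rZ$. Then $\partial_rf_r=r\Delta f_r$ and $\Gamma_r=I+r^2(\nabla^2\log f_r)(\xi+rZ)$. Put
$$\mathsf h(r)=-\int f_r\log f_r,\qquad\mathcal I(r)=r^2\int\frac{|\nabla f_r|^2}{f_r}=\mathbb E\operatorname{tr}(I-\Gamma_r)\in[0,d].$$
The standard formulas for entropy and Fisher information along the heat flow read
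$$r\mathsf h'=\mathcal I,\qquad r\mathcal I'=2\mathcal I-2\,\mathbb E|I-\Gamma_r|^2,$$
with the Hilbert–Schmidt norm. Therefore
$$r(\mathsf h-\mathcal I/2)'=\mathbb E|I-\Gamma_r|^2\ge1-2\,\mathbb E\lambda_{\min}(\Gamma_r).$$

We have $\mathsf h(1/4)\le C(n)$, since the variance is bounded. For all sufficiently small $r$, smoothness of the hypersurface gives $f_r\le C(n)/(r\mathcal H^n(Q))$. Hence $\mathsf h(r)\ge\log r+\log\mathcal H^n(Q)-C(n)$. Integrate the differential inequality from such an $r$ to $1/4$. The terms $\log r$ cancel. ∎

**Lemma 5.2.** *Let $Q$ be a Borel subset of a compact smooth hypersurface, with $\operatorname{diam}Q\le R/4$. Suppose that for all $x\in Q$ and $r\le R$,*
$$\Theta(x,R)\le2\Lambda,\qquad\int_0^RW(x,t)\frac{dt}t\le\Lambda,\qquad r^{\alpha-d}\int_{\mathbf B(x,r)}e'\ge c_1>0 .$$
*Then $\mathcal H^n(Q)\le C(n,\alpha,\Lambda,c_1)R^n$.*

*Proof.* By scaling and inner regularity, assume that $R=1$ and that $Q$ is compact with positive measure. For every probability measure $\pi$ on $Q$ and every $X\in\mathbb H$,
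$$\int\mathcal M(X-y,X-y)\,d\pi(y)\ge\mathcal M':\operatorname{Cov}\pi\ge e'\,\lambda_{\min}(\operatorname{Cov}\pi).\tag{5.1}$$

Let $r\le1/4$, and let $\pi$ be the law of $\xi$ given $\xi+rZ=w$. Let $x\in Q$ be a point nearest to $w$. For each $y\in Q$ we have $|x-y|\le\min(2|w-y|,1/4)$. Hence
$$\mathbf B(x,r)\subset\mathbf B\big(y,\min(r+2|w-y|,\tfrac12)\big).$$
Integrate (5.1) over $\mathbf B(x,r)$, and then average over $w$. With $\zeta=1+2|Z|$, this gives
$$c_1\,\mathbb E\lambda_{\min}(\Gamma_r)\le\mathbb E\big[\zeta^{d+2}\,W(\xi,\min(\zeta r,\tfrac12))\big].$$

For $y\in Q$ we have $W(y,\frac12)\lesssim\Theta(y,1)\le2\Lambda$. So the integral of the right side against $dr/r$ over $(0,1/4)$ is at most $C\Lambda\,\mathbb E[\zeta^{d+2}(1+\log\zeta)]\lesssim\Lambda$. Apply Lemma 5.1. ∎

*Proof of Proposition 2.2.* Constants may now depend on $\theta_0$. If $g=0$, then $\Theta\equiv0$ by (3.1), and $F$ is empty.

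Otherwise, replacing $\mathcal M$ by $t^{1+\alpha}\mathcal M(t\,\cdot)$ preserves the hypotheses. It multiplies both $\|g\|$ and $\mathcal H^n(F)^{1-\alpha/n}$ by $t^{\alpha-n}$. We may thus assume $\|g\|=\min(1,(n-\alpha)\theta_0/4)$, and we must prove $\mathcal H^n(F)\lesssim1$. By (3.1), $\Theta(\cdot,1)\le\theta_0/4$.

For a small $c_2>0$ and $k\ge0$, define the stopping sets
$$S_k=\{x:\ \Theta(x,\epsilon_k)\ge2\Lambda\ \text{ or }\ \gamma(x,\epsilon_k)>c_2\epsilon_k^\sigma\}.$$
The hypothesis $\alpha\ge n/d$ enters here. It gives $\epsilon_k^{-1}\le\epsilon_k^{-\alpha d/n}$ and $\sigma<\alpha$. By Proposition 4.2 and (3.4), the volumes of the $\epsilon_k$-neighbourhoods of $S_k$, divided by $\epsilon_k$, have bounded sum. Hence $S_k$ can be covered by $N_k$ balls of radius $\epsilon_k$, where
$$\sum_kN_k\epsilon_k^n\lesssim1 .\tag{5.2}$$

In particular, $\mathcal H^n$-almost every $x\in F$ lies in only finitely many $S_k$. For such $x$, let $k(x)\ge0$ be the least integer such that $x\notin S_l$ for all $l\ge k(x)$. The stopping distance of $x$ is $R=\epsilon_{k(x)}$.

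For $r\le R$ we have $\gamma(x,r)\lesssim c_2r^\sigma$. If $c_2$ is small, this and (3.1) give
$$\Theta(x,r)\ge\frac{\theta_0}2,\qquad\gamma(x,r)\le\frac{\alpha\theta_0}8\quad(r\le R),\qquad\int_0^RW(x,t)\frac{dt}t\le\Lambda .$$
The first bound forces $k(x)\ge1$. So $x\in S_{k(x)-1}$.

By the last bound there is a constant $c_3>0$ such that each interval $[c_3r,r]$ with $r\le R$ contains a radius $t$ with $W(x,t)\le\alpha\theta_0/16$. Applying (3.2) at this radius gives $r^{\alpha-d}\int_{\mathbf B(x,r)}e'\gtrsim1$.

The set $\{x\in F:k(x)=k\}$ splits into $O(N_{k-1})$ pieces of diameter at most $\epsilon_k/4$. By Lemma 5.2, each piece has measure $O(\epsilon_k^n)$. Now sum over $k$ using (5.2). ∎

This also completes the proof of Proposition 2.1.

## 6. Proof of Theorem 1.1(a) and Corollary 1.2

It suffices to prove that
$$\mu(\{u=1\})\lesssim\mu(\{u>0\})^{q/n}\,\mathcal D(u)\qquad\text{for Lipschitz }u:\Sigma\to[0,1].\tag{6.1}$$
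This reduction is the usual truncation argument [BCLS]. In (MS) we may assume $u\ge0$. Put $u_k=\min(1,(2^{-k}u-1)_+)$. Since $\sum_k2^ku_k=u$ and each $u_k$ is a nondecreasing function of $u$, we have $\sum_k2^{kp}\mathcal D(u_k)\le\mathcal D(u)$. Then (6.1), Chebyshev's inequality and $p^*(1-q/n)=p$ give
$$\|u\|_{p^*}^{p^*}\lesssim\sum_k2^{kp^*}\mu(\{u>2^k\})^{q/n}\mathcal D(u_k)\le\|u\|_{p^*}^{p^*q/n}\,\mathcal D(u),$$
which is (MS).

For $(s,p)=(\alpha,1)$, (6.1) is immediate from Proposition 2.1. Assume from now on that $q>\alpha$. We will use the following consequence of (2.1):
$$[\phi]_K\lesssim r^{-\alpha}\mu(B)\quad\text{if }0\le\phi\le\chi_B\text{ and }\operatorname{Lip}\phi\lesssim1/r.\tag{6.2}$$

**Two stopping distances.** Let $\mathsf D$ be the measure of total mass $\mathcal D(u)$ whose $\mu$-density at $x$ is
$$\int\frac{|u(x)-u(y)|^p}{|x-y|^{n+q}}\,d\mu(y)+|H(x)|^{q/\alpha}u(x)^p .$$
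Call a ball $B=B(x,r)$ with $x\in\Sigma$ *costly* if $\mathsf D(B)>r^{-\alpha}\mu(10B)$. For a small $\varepsilon>0$, set
$$b(x)=\inf\{r:B(x,r)\text{ is costly}\},\qquad\rho(x)=\inf\{r:\mu(B(x,r))<\varepsilon r^n\}.$$
Both functions have positive infimum, because $\mathsf D$ has bounded density and $\Sigma$ is smooth and compact. Moreover $\mu(B(x,r))\ge\varepsilon r^n$ for $r\le\rho(x)$, with equality at $r=\rho(x)$.

We will choose $\varepsilon$, then $\tau\in(0,1/100)$, then $\kappa\in(0,1)$. Until the end of the proof of Lemma 6.1, constants do not depend on them.

We first show that
$$\big\langle|u-u(x)|^p\big\rangle_{B(x,r)}\le C\varepsilon^{-1}r^{q-\alpha}\qquad\text{if }r\le\min(\rho(x),b(x)).\tag{6.3}$$
Let $r_j=10^{-j}r$ and $B_j=B(x,r_j)$. Let $y_j$ be independent $\mu$-uniform points of $B_j$. Since $B_{j+1}$ is not costly,
$$\mathbb E|u(y_j)-u(y_{j+1})|^p\lesssim\frac{r_j^{n+q}\,\mathsf D(B_{j+1})}{\mu(B_j)\mu(B_{j+1})}\lesssim\varepsilon^{-1}r_j^{q-\alpha}.$$
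Since $u(y_j)\to u(x)$, Minkowski's inequality gives (6.3).

**Lemma 6.1.** *For suitable $\varepsilon$ and $\kappa$, every $x\in\Sigma$ with $\rho(x)\le b(x)$ satisfies $\rho(x)^{q-\alpha}\ge\kappa\,u(x)^p$.*

*Proof.* Let $\iota>0$ be the infimum of $\rho^{q-\alpha}/u^p$ over the set $\{\rho\le b,\ u>0\}$. Suppose $\iota<\kappa$. As in [K], choose an almost minimal point: a point $x$ of this set such that $\rho=\rho(x)$ and $t=u(x)$ satisfy
$$\rho^{q-\alpha}<\min(2\iota,\kappa)\,t^p .$$
Since $B(x,\rho/10)$ is not costly,
$$\mathsf D(B(x,\rho/10))\le10\,\varepsilon\rho^{n-\alpha}.\tag{6.4}$$

*A gap in the values of $u$.* Let $y\in\Sigma\cap B(x,\rho/20)$ satisfy $b(y)\ge\tau\rho$ and $u(y)\ge t/4$. We claim that $u(y)\ge t/2$.

If $\rho(y)\le b(y)$, then $\rho(y)^{q-\alpha}\ge\iota(t/4)^p\ge\frac124^{-p}\rho^{q-\alpha}$. So for small $\tau$ we have $\rho(y)\ge\tau\rho$, whether or not $\rho(y)\le b(y)$.

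The ball $B(y,\tau\rho)$ therefore carries at least the fraction $\tau^n$ of the mass of $B(x,\rho)$. Applying (6.3) to both balls gives
$$|u(y)-t|^p\le C\varepsilon^{-1}\tau^{-n}\kappa t^p .$$
For small $\kappa$ this proves the claim.

*A test function.* Cover the points $y\in\Sigma\cap B(x,\rho/20)$ with $b(y)<\tau\rho$ by balls $5B_i$, where the $B_i\subset B(x,\rho/10)$ are disjoint costly balls of radii $r_i<\tau\rho$. There are finitely many, since $\inf b>0$. By (6.4),
$$\sum_ir_i^{-\alpha}\mu(10B_i)\le10\,\varepsilon\rho^{n-\alpha}.\tag{6.5}$$

Let $\phi$ be a cutoff between $B(x,\rho/40)$ and $B(x,\rho/20)$. Let $\phi_i$ be a cutoff between $5B_i$ and $10B_i$. Put
$$\psi=\Big(\phi-\sum_i\phi_i\Big)_+,\qquad v=\psi\cdot\min\big(1,(4u/t-1)_+\big).$$
By (6.2) and (6.5), $[\psi]_K\lesssim\varepsilon\rho^{n-\alpha}$. On $\{\psi>0\}$ the function $u$ takes no values in $(t/4,t/2)$. Hence
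$$|v(y)-v(y')|\le|\psi(y)-\psi(y')|+(4/t)^p|u(y)-u(y')|^p\,\chi_{\{\psi(y)\psi(y')>0\}} .$$

For $|y-y'|\le\rho$, (2.1) gives $K(y,y')\lesssim\rho^{q-\alpha}|y-y'|^{-n-q}$. Also $|H|\le\rho^{-\alpha}+\rho^{q-\alpha}|H|^{q/\alpha}$, and $u\ge t/4$ wherever $v>0$. Using (6.4), we obtain
$$[v]_K+\int|H|v\,d\mu\lesssim\varepsilon\rho^{n-\alpha}+t^{-p}\rho^{q-\alpha}\,\mathsf D(B(x,\rho/10))\lesssim\varepsilon\rho^{n-\alpha}.$$

On the other hand, $v=1$ at the points of $\Sigma\cap B(x,\rho/40)\setminus\bigcup10B_i$ where $u\ge t/2$. By (6.5) and (6.3), for small $\tau$ and $\kappa$,
$$\mu(\{v=1\})\ge\varepsilon\rho^n\big(40^{-n}-10\tau^\alpha-C\kappa/\varepsilon\big)\ge\tfrac12\,40^{-n}\varepsilon\rho^n .$$
Now (2.2) gives $\varepsilon^{1-\alpha/n}\le C\varepsilon$. This is false for small $\varepsilon$. ∎

*Proof of (6.1).* Fix $r_0\le1$ so small that $r_0^{q-\alpha}\le\kappa$ and the right side of (6.3) is at most $1/2$ at $r=r_0$. Inequality (6.1) is invariant under dilations, so we may assume $\mu(\{u>0\})=\varepsilon r_0^n/4$.

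Suppose that $u(x)=1$ and $b(x)\ge r_0$. By Lemma 6.1, $\rho(x)\ge r_0$. Then (6.3) gives $\mu(\{u>0\})\ge\varepsilon r_0^n/2$, a contradiction.

So every point of $\{u=1\}$ is the centre of a costly ball of radius less than $1$. Vitali's lemma gives disjoint balls $B_i$ among these such that
$$\mu(\{u=1\})\le\sum_i\mu(5B_i)\le\sum_i\mathsf D(B_i)\le\mathcal D(u).$$
This proves (6.1), and with it Theorem 1.1(a). ∎

*Proof of Corollary 1.2.* Define $\rho=\rho(x)$ as above, with a new small $\varepsilon=\varepsilon(n,\alpha)$. Apply (2.2) and (6.2) to a cutoff between $B(x,\rho/2)$ and $B(x,\rho)$. This gives
$$\varepsilon^{-\alpha/n}\lesssim1+\rho^\alpha\langle|H|\rangle_{B(x,\rho)} .$$
For small $\varepsilon$ it follows that $\langle|H|\rangle_{B(x,\rho)}\ge\rho^{-\alpha}$. Jensen's inequality then gives $\rho^{\alpha P-n}\int|H|^Pd\mu\ge\varepsilon$. With $c=\varepsilon$, every radius in the statement satisfies $r\le\rho(x)$, and so $\mu(B(x,r))\ge cr^n$. ∎

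## 7. Proof of Theorem 1.1(b)

In both cases we construct smooth sets for which $\mu(\Sigma)^{q/n-1}\int|H|^{q/\alpha}d\mu$ is arbitrarily small.

### 7.1. The case $\alpha<n/d$

Following [JP], we maximize over unions of concentric annuli. In [JP] the outer radius is constrained, which puts all the curvature on one sphere. We use a penalty instead, which spreads the curvature over all the spheres.

Let $N$ be large, and put $\lambda=N^{\alpha-1}$ and $\beta=d/\alpha$. To a finite list of radii $r_i\ge0$ associate the symmetric difference $E$ of the balls $B(0,r_i)$, and set
$$\mathcal J=P_\alpha(E)-\lambda\sum_i(1+r_i^\beta).$$
We use two standard inequalities:
$$P_\alpha(E\triangle E')\le P_\alpha(E)+P_\alpha(E'),\qquad P_\alpha(E)\lesssim|E|^{1-\alpha}\mathcal H^n(\partial E)^\alpha .$$
They show in particular that $\mathcal J$ is continuous in the radii.

For $R\in2^{\mathbb Z}$, let $N_R$ be the number of radii in $[R,2R)$. These radii alone define a set with $P_\alpha\lesssim R^{d-\alpha}N_R^\alpha$. The numbers
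$$c_R=\big(R^{d-\alpha}(1+R^\beta)^{-\alpha}\big)^{1/(1-\alpha)}$$
are summable. So Hölder's inequality gives
$$P_\alpha(E)\lesssim\sum_RR^{d-\alpha}N_R^\alpha\lesssim\Big(\sum_i(1+r_i^\beta)\Big)^\alpha.\tag{7.1}$$

Hence $\mathcal J$ attains its maximum over all finite lists. In a maximizer the radii are positive and distinct, because deleting a zero radius or two equal radii would increase $\mathcal J$.

For $\ell$ equally spaced radii in $[1,2]$ we have $P_\alpha(E)\gtrsim\ell^\alpha$, by counting only pairs of points at distance $O(1/\ell)$. Taking $\ell$ to be a small multiple of $N$ shows that $\max\mathcal J\gtrsim N^\alpha$.

Thus a maximizer $E$ is, up to a null set, a smooth set. Varying one radius and using (T1) and radial symmetry, we find
$$|H|=C\lambda r_i^{\beta-d}\quad\text{on }\partial B(0,r_i).\tag{7.2}$$

Deleting all radii in $[R,2R)$ cannot increase $\mathcal J$. Therefore $\lambda N_R(1+R^\beta)\lesssim R^{d-\alpha}N_R^\alpha$, that is,
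$$N_R\lesssim N\Big(\frac{R^{d-\alpha}}{1+R^\beta}\Big)^{1/(1-\alpha)}.\tag{7.3}$$
The middle sum in (7.1) is $\gtrsim N^\alpha$, and by (7.3) its terms are $O(N^\alpha c_R)$. So $N_R\gtrsim N$ for some $R$ comparable to $1$. It follows that
$$\mu(\Sigma)\gtrsim N .$$

Put
$$b=\frac{\beta-d+\alpha}{1-\alpha}>n,\qquad\vartheta=\frac{(1-\alpha)q}{\alpha}.$$
The assumption $\alpha<n/d$ says exactly that $\vartheta>q/n$.

The spheres of radius less than $1$ have total area $O(N)$ and $|H|\lesssim\lambda$. For $R\ge1$, (7.3) gives $N_R\lesssim NR^{-b}$, so only radii $R\lesssim N^{1/b}$ occur. On the corresponding spheres, (7.2) reads $|H|\lesssim R^{-\alpha}(NR^{-b})^{\alpha-1}$. Therefore
$$\int|H|^{q/\alpha}d\mu\lesssim N^{1-\vartheta}+\sum_{1\le R\lesssim N^{1/b}}R^{n-q}(NR^{-b})^{1-\vartheta}\lesssim\big(N^{1-\vartheta}+N^{(n-q)/b}\big)\log N .$$
The right side is $o(N^{1-q/n})$, as required.

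### 7.2. The case $q<\alpha$

We corrugate the unit sphere so that its curvature concentrates on a small set. Fix $\varepsilon>0$. Since $q/\alpha<1$, there is a smooth $2\pi$-periodic function $w\ge0$ of mean one such that $w^{q/\alpha}$ has mean at most $\varepsilon$. Let $f$ be a smooth periodic solution of $(-\partial^2)^{(1+\alpha)/2}f=w-1$.

For $a\in C^\infty(\mathbb S^n)$ and small $\delta>0$, let $E_\delta$ be the set bounded by the points
$$x=\big(1+\delta^{1+\alpha}a(\omega)f(\omega_1/\delta)\big)\,\omega,\qquad\omega\in\mathbb S^n .$$
Let $H_0$ be the curvature of the unit ball. We claim that, uniformly in $\omega$ as $\delta\to0$,
$$H(x)=H_0+c\,a(\omega)(1-\omega_1^2)^{(1+\alpha)/2}\big(w(\omega_1/\delta)-1\big)+o(1),\tag{7.4}$$
where $c=c(n,\alpha)>0$.

Fix $\ell\ge1$, and consider the cylinder
$$\{x+\delta y+\delta t\omega:\ y\perp\omega,\ |y|<\ell,\ |t|<\ell\}.$$
The sets $E_\delta$ and $B(0,|x|)$ differ within a shell of thickness $O(\delta^{1+\alpha})$. So their curvature integrals at $x$, taken outside the cylinder, differ by $O(\ell^{-1-\alpha})$.

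Inside the cylinder, $\partial E_\delta$ is a graph $t=\delta^\alpha\psi_\delta(y)$, where
$$\psi_\delta(y)-a(\omega)\big[f(\omega_1/\delta+y_1)-f(\omega_1/\delta)\big]\to0\quad\text{in }C^2,$$
uniformly in $\omega$. Here $y_1$ is the first coordinate of $y$ in $\mathbb R^d$. The contribution of the cylinder to $H(x)$ is
$$-2\delta^{-\alpha}\,\mathrm{p.v.}\!\int_{|y|<\ell}\int_0^{\delta^\alpha\psi_\delta(y)}\frac{dt\,dy}{(|y|^2+t^2)^{(d+\alpha)/2}}=-\int_{|y|<\ell}\frac{\psi_\delta(y)+\psi_\delta(-y)}{|y|^{n+1+\alpha}}\,dy+o(1),$$
as one sees by pairing $y$ with $-y$. For the ball $B(0,|x|)$ the corresponding contribution is $o(1)$. Let $\delta\to0$ and then $\ell\to\infty$. The singular integral formula for $(-\Delta)^{(1+\alpha)/2}$ on $\omega^\perp$ gives (7.4).

Finally, let $\chi:\mathbb S^n\to[0,1]$ be smooth, zero near the poles $\omega_1=\pm1$, and equal to $1$ outside a set of measure $\varepsilon$. Choose $a$ so that $c\,a\,(1-\omega_1^2)^{(1+\alpha)/2}=H_0\chi$. Then
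$$H=H_0\big(1-\chi+\chi\,w(\omega_1/\delta)\big)+o(1).$$
Hence $\limsup_{\delta\to0}\int|H|^{q/\alpha}d\mu\lesssim\varepsilon$, while $\mu(\Sigma)\to\mathcal H^n(\mathbb S^n)$. Since $\varepsilon$ is arbitrary, (MS) fails. ∎
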